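\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{con}[thm]{Construction}
\newtheorem{exa}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{thm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Rop}{R^{\circ}}
\newcommand{\Sop}{S^{\circ}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Cy}{\operatorname{Z}}
\newcommand{\Co}{\operatorname{C}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\pHom}{\operatorname{Hom}^{\bowtie}}
\newcommand{\ptp}{\otimes^{\bowtie}}
\newcommand{\Ttor}{\widehat{\operatorname{Tor}}{}}
\newcommand{\Text}{\widehat{\operatorname{Ext}}{}}
\newcommand{\qra}{\xrightarrow{\;\simeq\;}}
\newcommand{\qla}{\xleftarrow{\;\simeq\;}}

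\begin{document}

\title{Tate (co)homology via ordinary tensor and Hom complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The ordinary tensor product and Hom of two complete resolutions
  compute Tate homology and Tate cohomology, with a shift by one
  degree. This yields a direct proof of Christensen and Jorgensen's
  theorem that Tate (co)homology is balanced for complexes over
  associative rings.

  The one lemma needed for the proof also gives a short proof of their
  theorem that pinched complexes compute Tate (co)homology.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
If $M$ has a complete projective resolution $T$, then its Tate
cohomology and Tate homology with coefficients in $N$ are read off from
$\Hom(T,N)$ and $T\otimes N$. This extension of Tate's theory for finite
groups is due to Buchweitz~\cite{Bu}, Avramov and
Martsinkovsky~\cite{AM}, Veliche~\cite{Ve}, and Iacob~\cite{Ia}. When
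$N$ has a complete resolution too, one can resolve $N$ instead of $M$,
and balancedness means that the outcome is the same.

After work on Gorenstein rings in \cite{AS,Ia}, Christensen and
Jorgensen proved balancedness over every associative ring, for suitably
bounded complexes of finite Gorenstein dimension
\cite[thms.~3.7 and 5.4]{CJ}. Their proof has two stages. Dimension
shifting first replaces the two complexes by Gorenstein projective or
injective modules. For these modules, the two definitions are then
compared through pinched complexes \cite[thms.~3.5 and 4.7]{CJ}.
Enochs, Estrada, and Iacob~\cite{EEI} found an elementary substitute for
the second stage, in which homology classes are moved step by step
through a double complex with exact rows and columns. For Tate homology
there are also proofs by Sadeghi~\cite{Sa}, for finitely generated
modules over local rings, and by Liang~\cite{Li}, for complexes. Both
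retain a reduction to modules of Gorenstein dimension zero.

We give a proof in one stage. Absolute Tor is balanced because it is the
homology of the tensor product of two resolutions, and the same turns
out to be true of Tate homology. If $T'$ is a complete projective
resolution of $N$, or $U$ is a complete injective resolution of $N$,
then under the boundedness hypotheses of \cite{CJ} one has, respectively,
\begin{equation*}
  \Ttor^R_i(M,N)\cong\HH_{i-1}(T\otimes_R T')
  \quad\text{and}\quad
  \Text_R^i(M,N)\cong\HH_{1-i}(\Hom_R(T,U)).
\end{equation*}
The ordinary tensor product was set aside in \cite{CJ} because of an
example in which its homology differs from Tate homology. The difference
is exactly the shift in degree; see Example~\ref{exa:TT}.

The idea is that the mapping cone of a projective resolution of $N$ is
an acyclic complex which agrees with $\Sigma T'$ in high degrees, and
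$\HH(T\otimes_R-)$ cannot distinguish two such complexes.
Theorems~\ref{thm:Tor} and~\ref{thm:Ext} establish balancedness in this
way. Pinched complexes play no role there, but they have other uses, so
in Theorems~\ref{thm:ptp} and~\ref{thm:pHom} we also reprove that they
compute Tate (co)homology. All four theorems have the full generality of
their counterparts in \cite{CJ}. Beyond basic properties of complexes,
the proofs use only the standard Lemma~\ref{lem:ac}, which is proved
below.

\section{Acyclicity of tensor product and Hom complexes}

\noindent
Let $R$ and $S$ be associative unital algebras over a commutative ring
$\Bbbk$. Modules are left modules, $\Rop$ is the opposite ring, and all
isomorphisms are $\Bbbk$-linear. The notation is that of \cite{CJ}.

\subsection*{Complexes}
Differentials have degree $-1$. For a complex $X$ we write $\Cy_n(X)$
for the kernel of $\partial_n$ and $\Co_n(X)$ for the cokernel of
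$\partial_{n+1}$. We call $X$ \emph{bounded above} if $X_i=0$ for
$i\gg0$, \emph{bounded below} if $X_i=0$ for $i\ll0$, and
\emph{acyclic} if $\HH(X)=0$. The shift $\Sigma X$ has $X_{i-1}$ in
degree $i$ and differential $-\partial$.

The hard truncations $X_{\le n}$ and $X_{\ge n}$ retain the modules in
the indicated degrees. The soft truncations are the subcomplex and the
quotient complex
\begin{align*}
  X_{\supset n} &= (\cdots\to X_{n+2}\to X_{n+1}\to\Cy_n(X)\to0),\\
  X_{\subset n} &= (0\to\Co_n(X)\to X_{n-1}\to X_{n-2}\to\cdots).
\end{align*}
If $X$ is acyclic, then so are both soft truncations. Hence so are
$X/X_{\supset n}$, which lies in degrees $\le n$, and the kernel of
$X\to X_{\subset n}$, which lies in degrees $\ge n$.

The cone of a morphism $\alpha\colon X\to Y$ has $Y_i\oplus X_{i-1}$ in
degree $i$ and differential
$(y,x)\mapsto(\partial y+\alpha x,-\partial x)$. It fits in an exact
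sequence
\begin{equation*}
  0\to Y\to\Cone\alpha\to\Sigma X\to0,
\end{equation*}
and it is acyclic precisely when $\alpha$ is a quasi-isomorphism. We
mark quasi-isomorphisms with $\simeq$. By the long exact homology
sequence, an injective morphism with acyclic cokernel is a
quasi-isomorphism, and so is a surjective morphism with acyclic kernel.

\subsection*{Tensor product and Hom}
These complexes are given by
\begin{align*}
  (X\otimes_RY)_n&=\bigoplus_p X_p\otimes_RY_{n-p},
  &\partial(x\otimes y)&=\partial x\otimes y
    +(-1)^{|x|}x\otimes\partial y,\\
  \Hom_R(X,Y)_n&=\prod_p\Hom_R(X_p,Y_{p+n}),
  &\partial(\varphi)&=\partial\varphi-(-1)^{|\varphi|}\varphi\partial.
\end{align*}
The map $x\otimes y\mapsto(-1)^{|x||y|}y\otimes x$ is an isomorphism
$X\otimes_RY\cong Y\otimes_{\Rop}X$. Up to isomorphism, both functors
commute with $\Sigma$ in their covariant variables, and one has
$\Hom_R(\Sigma X,Y)\cong\Sigma^{-1}\Hom_R(X,Y)$.

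A complex $P$ of projective modules is \emph{semi-projective} if
$\Hom_R(P,-)$ preserves acyclicity. A complex $I$ of injective modules
is \emph{semi-injective} if $\Hom_R(-,I)$ does. If $P$ is
semi-projective, then $-\otimes_RP$ preserves acyclicity as well.
Indeed, $\Hom_\ZZ(-,\QQ/\ZZ)$ preserves and detects acyclicity, and
adjunction gives
\begin{equation*}
  \Hom_\ZZ(X\otimes_RP,\QQ/\ZZ)\cong\Hom_R(P,\Hom_\ZZ(X,\QQ/\ZZ)).
\end{equation*}

The following lemma is well known; compare \cite[sec.~2]{CFH}. A single
argument, the one for truncated product totalizations in \cite{Hu} (see
also \cite{Be}), covers all cases.

\begin{lem}
  \label{lem:ac}
  Let $X$ be an acyclic $R$-complex.
  \begin{enumerate}
  \item[(a)] Let $F$ be a complex of flat $\Rop$-modules. If $F$ is
    bounded below or $X$ is bounded above, then $F\otimes_RX$ is
    acyclic.
  \item[(b)] Let $P$ be a complex of projective $R$-modules. If $P$ or
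    $X$ is bounded below, then $\Hom_R(P,X)$ is acyclic.
  \item[(c)] Let $I$ be a complex of injective $R$-modules. If $X$ or
    $I$ is bounded above, then $\Hom_R(X,I)$ is acyclic.
  \end{enumerate}
\end{lem}

\begin{proof}
  For $p\in\ZZ$ let $E^p$ be the acyclic complex $F_p\otimes_RX$,
  $\Hom_R(P_{-p},X)$, or $\Hom_R(X,I_p)$, according to the case. In
  (a), the degree $n$ term of the complex in question is the sum of the
  modules $E^p_{n-p}$, and they vanish for $p\ll0$. In (b) and (c) it
  is their product, and they vanish for $p\gg0$. In every case, then,
  it consists of all families $z=(z_p)$ with $z_p\in E^p_{n-p}$ and
  $z_p=0$ for $p\gg0$. The differential has the form
  \begin{equation*}
    (\partial z)_p=dz_p+\delta z_{p+1},
  \end{equation*}
  where $d$ is the differential of $E^p$ up to signs, $\delta^2=0$, and
  $d\delta=-\delta d$.

  Given a cycle $z$, we solve the equations $dw_p+\delta w_{p+1}=z_p$
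  by descending induction, starting with $w_p=0$ for $p\gg0$. If the
  equation with index $p+1$ holds, then
  \begin{equation*}
    d(z_p-\delta w_{p+1})=-\delta(z_{p+1}-dw_{p+1})
    =-\delta^2w_{p+2}=0.
  \end{equation*}
  As $E^p$ is acyclic, the required $w_p$ exists. Thus $z=\partial w$.
\end{proof}

\section{Tate homology is balanced}

\noindent
We link a bounded above complex to its shifted complete resolution by
three exact sequences. They are used in this section and the next.

\begin{dfn}
  A \emph{complete projective resolution} of a complex $M$ consists of
  morphisms $T\xrightarrow{\tau}P\xrightarrow{\pi}M$ with the following
  properties. The complex $P$ is semi-projective, $\pi$ is a
  quasi-isomorphism, $\tau_i$ is bijective for $i\gg0$, and $T$ is an
  acyclic complex of projective modules such that $\Hom(T,Q)$ is acyclic
  for all projective modules $Q$. To have such a resolution is the same
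  as to have \emph{finite Gorenstein projective dimension}. For such an
  $\Rop$-complex $M$ and any $R$-complex $N$, \emph{Tate homology} is
  \begin{equation*}
    \Ttor^R_i(M,N)=\HH_i(T\otimes_RN).
  \end{equation*}
\end{dfn}

\begin{con}
  \label{con:link}
  Let $M$ be a bounded above complex with a complete projective
  resolution $T\xrightarrow{\tau}P\xrightarrow{\pi}M$, and let $C$ be
  the acyclic complex $\Cone\pi$. Choose $n$ such that $M_i=0$ and
  $\tau_i$ is bijective for all $i\ge n-2$. In degrees $\ge n-1$ the
  complex $C$ coincides with $\Sigma P$, which $\tau$ identifies with
  $\Sigma T$. Hence $W=(\Sigma T)_{\supset n}$ is isomorphic to
  $C_{\supset n}$, and there are exact sequences
  \begin{equation}
    \label{eq:link}
    \begin{gathered}
      0\to M\to C\to\Sigma P\to0,\\
      0\to W\to C\to X\to0,\qquad 0\to W\to\Sigma T\to Y\to0,
    \end{gathered}
  \end{equation}
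  in which $X$ and $Y$ are acyclic and bounded above.
\end{con}

The next theorem contains \cite[thm.~3.7]{CJ}.

\begin{thm}
  \label{thm:Tor}
  Let $M$ be a bounded above $\Rop$-complex and $N$ a bounded above
  $R$-complex, with complete projective resolutions $T\to P\to M$ and
  $T'\to P'\to N$. For all $i\in\ZZ$ one has isomorphisms of\/
  $\Bbbk$-modules
  \begin{equation*}
    \Ttor^R_i(M,N)\cong\HH_{i-1}(T\otimes_RT')\cong\Ttor^{\Rop}_i(N,M).
  \end{equation*}
\end{thm}

\begin{proof}
  Apply the exact functor $T\otimes_R-$ to the sequences
  \eqref{eq:link} for $N$. The complex $T\otimes_R\Sigma P'$ is acyclic,
  as $T$ is acyclic and $P'$ is semi-projective. The complexes
  $T\otimes_RX$ and $T\otimes_RY$ are acyclic by Lemma~\ref{lem:ac}(a).
  Thus one has
  \begin{equation*}
    T\otimes_RN\qra T\otimes_RC\qla T\otimes_RW\qra T\otimes_R\Sigma T',
  \end{equation*}
  and taking $\HH_i$ gives the first isomorphism. The second follows by
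  exchanging the roles of $M$ and $N$, since
  $T\otimes_RT'\cong T'\otimes_{\Rop}T$.
\end{proof}

\begin{exa}
  \label{exa:TT}
  Let $k$ be a field, $R=k[x,y]/(xy)$, and $M=R/(x)$. A complete
  resolution $T$ of $M$ has $R$ in each degree, with $\partial_i=x$ for
  odd $i$ and $\partial_i=y$ for even $i$. From $T\otimes_RM$ one reads
  off that $\Ttor^R_i(M,M)$ is $k$ for odd $i$ and $0$ for even $i$. By
  the theorem, $\HH_i(T\otimes_RT)$ is $k$ for even $i$ and $0$ for odd
  $i$. This accounts for the nonzero classes of even degree found in
  \cite[ex.~3.1]{CJ}.
\end{exa}

\begin{rmk}
  The quasi-isomorphism $T\otimes_RN\to T\otimes_RC$ is observed in
  \cite[rmk.~2.6]{CJ}. Together with truncations and
  Lemma~\ref{lem:ac}(a), it is used there to replace $N$ by a syzygy
  module \cite[lem.~2.10]{CJ}; see also \cite{Li}. The new step above is
  to compare $C$ with $\Sigma T'$ instead. The tools are those of the
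  reduction to modules, but the result is already symmetric in $M$ and
  $N$. Nothing has to take the place of the pinched complexes of
  \cite{CJ} or of the diagram chase in \cite{EEI}.
\end{rmk}

\section{Tate cohomology is balanced}

\noindent
For cohomology we use Construction~\ref{con:link} in the first variable
and its dual in the second.

\begin{dfn}
  For an $R$-complex $M$ with a complete projective resolution
  $T\to P\to M$ and any $R$-complex $N$, \emph{Tate cohomology} is
  \begin{equation*}
    \Text_R^i(M,N)=\HH_{-i}(\Hom_R(T,N)).
  \end{equation*}
  A \emph{complete injective resolution} of $N$ consists of morphisms
  $N\xrightarrow{\iota}I\xrightarrow{\upsilon}U$ with the following
  properties. The complex $I$ is semi-injective, $\iota$ is a
  quasi-isomorphism, $\upsilon_i$ is bijective for $i\ll0$, and $U$ is
  an acyclic complex of injective modules such that $\Hom_R(J,U)$ is
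  acyclic for all injective modules $J$.
\end{dfn}

The next theorem contains \cite[thm.~5.4]{CJ}. Over a quasi-Frobenius
ring, where projective and injective modules coincide, its first
isomorphism amounts to the familiar description of Tate cohomology by
homotopy classes of maps between complete resolutions; see \cite{Bu}.

\begin{thm}
  \label{thm:Ext}
  Let $T\to P\to M$ be a complete projective resolution of a bounded
  above $R$-complex, and let
  $N\xrightarrow{\iota}I\xrightarrow{\upsilon}U$ be a complete injective
  resolution of a bounded below $R$-complex. For all $i\in\ZZ$ one has
  isomorphisms of\/ $\Bbbk$-modules
  \begin{equation*}
    \Text_R^i(M,N)\cong\HH_{1-i}(\Hom_R(T,U))\cong\HH_{-i}(\Hom_R(M,U)).
  \end{equation*}
\end{thm}

\begin{proof}
  Apply the exact functor $\Hom_R(-,U)$ to the sequences
  \eqref{eq:link}. The complex $\Hom_R(\Sigma P,U)$ is acyclic, as $P$
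  is semi-projective and $U$ is acyclic. The complexes $\Hom_R(X,U)$ and
  $\Hom_R(Y,U)$ are acyclic by Lemma~\ref{lem:ac}(c). Thus one has
  \begin{equation*}
    \Hom_R(M,U)\qla\Hom_R(C,U)\qra\Hom_R(W,U)\qla\Hom_R(\Sigma T,U),
  \end{equation*}
  and taking $\HH_{-i}$ gives the second isomorphism.

  Let $C'$ be the acyclic complex $\Cone\iota$. Choose $n$ such that
  $N_j=0$ and $\upsilon_j$ is bijective for all $j\le n+1$. In these
  degrees $C'$ coincides with $I$, which $\upsilon$ identifies with $U$.
  Hence $W'=U_{\subset n}$ is isomorphic to $C'_{\subset n}$, and there
  are exact sequences
  \begin{gather*}
    0\to I\to C'\to\Sigma N\to0,\\
    0\to X'\to C'\to W'\to0,\qquad 0\to Y'\to U\to W'\to0,
  \end{gather*}
  in which $X'$ and $Y'$ are acyclic and bounded below. Apply the exact
  functor $\Hom_R(T,-)$. The complex $\Hom_R(T,I)$ is acyclic, as $T$ is
  acyclic and $I$ is semi-injective. The complexes $\Hom_R(T,X')$ and
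  $\Hom_R(T,Y')$ are acyclic by Lemma~\ref{lem:ac}(b). Thus one has
  \begin{equation*}
    \Hom_R(T,\Sigma N)\qla\Hom_R(T,C')\qra\Hom_R(T,W')\qla\Hom_R(T,U),
  \end{equation*}
  and taking $\HH_{1-i}$ gives the first isomorphism.
\end{proof}

\section{Pinched complexes}

\noindent
In \cite{CJ} the homology of a pinched complex is computed on each side
of the pinch, and the two remaining degrees are handled by a diagram
chase. Exactness in the second variable lets us treat all degrees at
once. We first recall the definitions \cite[3.2 and 4.4]{CJ}.

\begin{dfn}
  \label{dfn:pinch}
  Let $A$ be an $R$-complex. For an $\Rop$-complex $T$, the
  \emph{pinched tensor product} $T\ptp_RA$ is obtained by joining
  \begin{equation*}
    (T\ptp_RA)_{\ge0}=T_{\ge0}\otimes_RA_{\ge0}
    \quad\text{and}\quad
    (T\ptp_RA)_{\le-1}=T_{\le-1}\otimes_R\Sigma(A_{\le-1})
  \end{equation*}
  along $\partial^T_0\otimes\partial^A_0\colon
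  T_0\otimes_RA_0\to T_{-1}\otimes_RA_{-1}$. For an $R$-complex $T$, the
  \emph{pinched Hom} $\pHom_R(T,A)$ is obtained by joining
  \begin{align*}
    \pHom_R(T,A)_{\ge1}&=\Hom_R(T_{\le-1},\Sigma^{-1}(A_{\ge1}))
    \quad\text{and}\\
    \pHom_R(T,A)_{\le0}&=\Hom_R(T_{\ge0},A_{\le0})
  \end{align*}
  along the map $\Hom_R(T_{-1},A_1)\to\Hom_R(T_0,A_0)$ given by
  $\varphi\mapsto\partial^A_1\varphi\partial^T_0$.
\end{dfn}

Both complexes are functorial in $A$. Their terms are finite sums of
modules $T_p\otimes_RA_q$, respectively $\Hom_R(T_p,A_q)$, so both
functors are exact in $A$ when $T$ consists of projective modules.

\begin{con}
  For a module $N$, let $D^n(N)$ be the complex
  $0\to N\xrightarrow{=}N\to0$ in degrees $n+1$ and $n$. As noted in
  \cite{CJ}, Definition~\ref{dfn:pinch} gives
  \begin{equation}
    \label{eq:disc}
    T\ptp_RD^{-1}(N)=T\otimes_RN
    \quad\text{and}\quad
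    \pHom_R(T,D^0(N))=\Hom_R(T,N).
  \end{equation}
  For an acyclic complex $A$ and $n\in\ZZ$, set $K=A_{\supset n+1}$ and
  $L=A/A_{\supset n}$. Both are acyclic; $K$ lies in degrees $\ge n+1$
  and $L$ in degrees $\le n$. There are exact sequences
  \begin{equation}
    \label{eq:cut}
    0\to K\to A_{\supset n}\to D^n(\Cy_n(A))\to0,
    \qquad
    0\to A_{\supset n}\to A\to L\to0,
  \end{equation}
  where the first surjection is $\partial^A_{n+1}$ in degree $n+1$ and
  the identity in degree $n$.
\end{con}

The final two results are \cite[thms.~3.5 and 4.7]{CJ}.

\begin{thm}
  \label{thm:ptp}
  Let $T\to P\to M$ be a complete projective resolution of an
  $\Rop$-complex, and let $A$ be an acyclic $R$-complex with
  $N=\Co_0(A)$. For all $i\in\ZZ$ one has
  \begin{equation*}
    \HH_i(T\ptp_RA)\cong\Ttor^R_i(M,N)
  \end{equation*}
  as $\Bbbk$-modules, and as $\Sop$-modules when $A$ is a complex of
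  $R$--$\Sop$-bimodules.
\end{thm}

\begin{proof}
  Apply the exact functor $T\ptp_R-$ to \eqref{eq:cut} with $n=-1$. The
  complexes
  \begin{equation*}
    T\ptp_RK=T_{\ge0}\otimes_RK
    \quad\text{and}\quad
    T\ptp_RL=T_{\le-1}\otimes_R\Sigma L
  \end{equation*}
  are acyclic by Lemma~\ref{lem:ac}(a), as $T_{\ge0}$ is bounded below
  and $\Sigma L$ is bounded above. Since $\Cy_{-1}(A)\cong N$, it
  follows from \eqref{eq:disc} that one has
  \begin{equation*}
    T\ptp_RA\qla T\ptp_RA_{\supset-1}\qra T\otimes_RN.
  \end{equation*}
  If $A$ is a complex of bimodules, then these maps are $\Sop$-linear.
\end{proof}

\begin{thm}
  \label{thm:pHom}
  Let $T\to P\to M$ be a complete projective resolution of an
  $R$-complex, and let $A$ be an acyclic $R$-complex with $N=\Cy_0(A)$.
  For all $i\in\ZZ$ one has
  \begin{equation*}
    \HH_{-i}(\pHom_R(T,A))\cong\Text_R^i(M,N)
  \end{equation*}
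  as $\Bbbk$-modules, and as $\Sop$-modules when $A$ is a complex of
  $R$--$\Sop$-bimodules.
\end{thm}

\begin{proof}
  Apply the exact functor $\pHom_R(T,-)$ to \eqref{eq:cut} with $n=0$.
  The complexes
  \begin{equation*}
    \pHom_R(T,K)=\Hom_R(T_{\le-1},\Sigma^{-1}K)
    \quad\text{and}\quad
    \pHom_R(T,L)=\Hom_R(T_{\ge0},L)
  \end{equation*}
  are acyclic by Lemma~\ref{lem:ac}(b), as $\Sigma^{-1}K$ and $T_{\ge0}$
  are bounded below. It follows from \eqref{eq:disc} that one has
  \begin{equation*}
    \pHom_R(T,A)\qla\pHom_R(T,A_{\supset0})\qra\Hom_R(T,N).
  \end{equation*}
  If $A$ is a complex of bimodules, then these maps are $\Sop$-linear.
\end{proof}

\end{document}
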